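\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\newcommand{\Ir}{\overrightarrow{\mathrm I}}
\newcommand{\Il}{\overleftarrow{\mathrm I}}
\newcommand{\IIr}{\overrightarrow{\mathrm{II}}}
\newcommand{\IIl}{\overleftarrow{\mathrm{II}}}

\title{Comparing transverse links by peak reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I.\,Dynnikov proved that one can decide whether two rectangular diagrams of links are related by exchange moves and (de)stabilizations of a single oriented type. From this he derived an algorithm for comparing transverse links with trivial orientation-preserving symmetry group. We give a short proof of his theorem, which also yields a bound: if two diagrams of size at most~$n$ are so related, then they are related through diagrams of size at most~$2n^2(n+7)$.
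\end{abstract}

\maketitle

\section{Introduction}

Rectangular diagrams of links are transformed by exchange moves and by stabilizations and destabilizations of four oriented types, $\Ir$, $\Il$, $\IIr$, and~$\IIl$. Keep the exchange moves and select some of these types. If all four are selected, the equivalence classes of diagrams are topological link types~\cite{cromwell,simplification}. The types~$\Ir,\Il$ give Legendrian link types, and~$\Ir,\Il,\IIr$ give transverse ones~\cite{OST}. If no type is selected, the size of a diagram cannot change, and equivalence is decided by a finite search.

The case of a single type is settled by I.\,Dynnikov in~\cite[Theorem~4.1]{trleg}, where equivalence is shown to be decidable. Together with a theorem of Dynnikov and V.\,Shastin~\cite{dyn-shast}, this allows one to compare transverse links with trivial orientation-preserving symmetry group. The algorithm of Dynnikov and M.\,Prasolov for arbitrary transverse links~\cite[Section~7]{algorithm} relies on the same result.

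The proof in~\cite{trleg}, the only one we are aware of, associates with a diagram a staircase curve in the torus, whose homology class and number of crossings are preserved by the moves. Two inductive arguments then convert isotopies of such curves into moves. After that, diagrams are sorted into `homology types', the number of these types is shown to be finite, and one has to work out which types are adjacent by a move.

In this note we keep the curve and its numerical invariants, and replace everything else by a counting argument. It shows that a diagram which is large compared to its invariants admits a destabilization away from any two prescribed moves. Such a destabilization commutes with both moves, and this allows us to lower any high peak in a sequence of moves. The algorithm is then a search among diagrams of explicitly bounded size.

Lowering peaks is a classical method going back to J.\,H.\,C.\,Whitehead~\cite{whitehead} and M.\,H.\,A.\,Newman~\cite{newman}. The device of comparing two reductions through a third one disjoint from both is familiar from the theory of roots of C.\,Hog-Angeloni and S.\,Matveev~\cite{roots}. The new ingredient is the count in Lemma~\ref{count-lem}. The proof of Theorem~\ref{main-theo} below uses no outside results.

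\section{Notation}

We work in the torus~$\mathbb T^2=\mathbb S^1\times\mathbb S^1$ with coordinates~$\theta,\varphi\in\mathbb R/(2\pi\mathbb Z)$, where~$\theta$ grows to the right and~$\varphi$ grows upward. A \emph{line} is a meridian~$\{\theta\}\times\mathbb S^1$ or a longitude~$\mathbb S^1\times\{\varphi\}$.

For~$x\ne y$, the closed arc of~$\mathbb S^1$ running from~$x$ to~$y$ in the positive direction is written~$[x;y]$. A \emph{rectangle} is a set of the form~$r=[\theta_1;\theta_2]\times[\varphi_1;\varphi_2]$. The four lines containing its sides are called \emph{the lines of~$r$}.

\section{Rectangular diagrams and their moves}

The definitions in this section are equivalent to those of~\cite{trleg}.

\begin{defi}
A (\emph{rectangular}) \emph{diagram} is a non-empty finite set~$R\subset\mathbb T^2$ whose points, called \emph{vertices}, carry signs, and such that every line either is \emph{vacant} (contains no vertices) or is \emph{occupied} by exactly one positive and one negative vertex. The \emph{size} of~$R$ is the number of its positive vertices.
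\end{defi}

\begin{defi}
A passage~$R\mapsto R'$ between two diagrams is a \emph{move with rectangle~$r$} if:
\begin{enumerate}
\item $R\triangle R'$ is the set of corners of~$r$, and~$r$ contains no other points of~$R\cup R'$;
\item the corners that belong to~$R$ are consecutive, and there are one, two, or three of them;
\item the common vertices of~$R$ and~$R'$ have the same signs in both diagrams.
\end{enumerate}
According to the number of corners in~(2), the move is a \emph{stabilization}, an \emph{exchange move}, or a \emph{destabilization}. It changes the size by~$1$, $0$, or~$-1$, respectively.

In a (de)stabilization, the smaller diagram contains just one corner of~$r$. The move has \emph{type}~I if this is the bottom left or the top right corner, and type~II otherwise. The larger diagram contains both ends of one horizontal side of~$r$. The \emph{oriented type} is~$\Ir$ or~$\IIr$ if the right end of this side is positive, and~$\Il$ or~$\IIl$ if it is negative.
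\end{defi}

For an oriented type~$T$, a \emph{$T$-chain} is a finite sequence of diagrams in which every step is an exchange move or a (de)stabilization of oriented type~$T$. We write~$[R]_T=[R']_T$ if a $T$-chain connects~$R$ to~$R'$.

Two diagrams have the same \emph{combinatorial type} if one is taken to the other, with signs, by a product of two orientation-preserving homeomorphisms of~$\mathbb S^1$. Such diagrams are related by exchange moves. Indeed, one can pass between them by shifting occupied lines one at a time across vacant ones, and each such shift is an exchange move.

\section{Deciding equivalence}

Our goal is the following statement. Its second part is~\cite[Theorem~4.1]{trleg}.

\begin{theo}\label{main-theo}
Let~$T\in\{\Ir,\Il,\IIr,\IIl\}$.

{\rm(i)} If~$R_1$ and~$R_2$ have size at most~$n$ and~$[R_1]_T=[R_2]_T$, then they are connected by a $T$-chain of diagrams of size at most~$2n^2(n+7)$.

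{\rm(ii)} The relation~$[R_1]_T=[R_2]_T$ is algorithmically decidable.
\end{theo}

The reflection~$\theta\mapsto-\theta$ interchanges types~I and~II, and reversing all signs reverses the arrows. So we may assume~$T=\IIr$. Exchange moves and (de)stabilizations of this oriented type will be called \emph{allowed}.

Following~\cite{trleg}, we draw on each occupied longitude the arc going to the right from the negative vertex to the positive one, and on each occupied meridian the arc going upward from the positive vertex to the negative one. These arcs are the \emph{edges} of~$R$. They form a union~$\Gamma(R)$ of oriented closed staircase curves. A \emph{crossing} is a point interior to two edges. Put
$$\omega(R)=(k,l,m),$$
where~$(k,l)\in\mathbb Z^2=H_1(\mathbb T^2;\mathbb Z)$ is the class of~$\Gamma(R)$, and~$m$ is the number of crossings.

Since all horizontal edges point to the right, a vacant meridian meets exactly~$k$ of them. Comparing an occupied meridian with a nearby vacant one, we see that it meets~$k-1$ horizontal edges at interior points and two more at their ends. The same holds for longitudes and vertical edges, with~$l$ in place of~$k$.

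The first lemma is~\cite[Lemma~4.1]{trleg}. We prove it here to keep the argument self-contained.

\begin{lemm}\label{inv-lem}
Allowed moves preserve~$\omega$.
\end{lemm}

\begin{proof}
Let~$R\mapsto R'$ be an allowed move with rectangle~$r$. An edge that does not lie on a line of~$r$ is common to~$R$ and~$R'$ and has no ends in~$r$. Therefore,
\begin{equation}\label{opposite-eq}
\text{such an edge meets a side of~$r$ if and only if it meets the opposite side.}
\end{equation}
The reflection~$(\theta,\varphi)\mapsto(\varphi,\theta)$ combined with the reversal of all signs takes edges to edges and allowed moves to allowed moves, and it swaps~$k$ and~$l$. Up to this symmetry and the interchange of~$R$ and~$R'$, there are two cases.

\emph{Case 1: the move is a destabilization, and the top left corner of~$r$ belongs to~$R'$.} The bottom right corner is then positive, so the bottom and right sides of~$r$ are edges of~$R$. Each of the two edges adjacent to this pair has its other end outside~$r$, and hence meets~$r$ only in a corner. Thus~$\Gamma(R')$ is obtained from~$\Gamma(R)$ by replacing the bottom and right sides with the left and top ones. This preserves~$(k,l)$. No corner of~$r$ is a crossing of either diagram, so~$m$ is preserved by~\eqref{opposite-eq}.

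\emph{Case 2: the move is an exchange move, and the two left corners of~$r$ belong to~$R$.} The vertical edge~$e$ joining these corners slides to the right. One of the adjacent horizontal edges gains a horizontal side of~$r$, and the other loses the opposite side. This preserves~$(k,l)$ and, by~\eqref{opposite-eq}, the number of crossings on every vertical edge other than~$e$. Also by~\eqref{opposite-eq}, the interiors of the left and right sides of~$r$ meet the same number~$j$ of horizontal edges. The edge~$e$ is either a side of~$r$ or the complementary arc of the meridian. Accordingly, it has~$j$ or~$k-1-j$ crossings, both before and after the move.
\end{proof}

For a positive vertex~$v$ of~$R$, let~$r(v)$ be the rectangle whose bottom and right sides are the two edges at~$v$. Call~$v$ \emph{removable} if the three ends of these edges are the only vertices in~$r(v)$. In this case, replacing the three vertices by a negative vertex at the top left corner of~$r(v)$ is an allowed destabilization. We denote it by~$R\mapsto R_v$.

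\begin{lemm}\label{count-lem}
Suppose that~$\omega(R)=(k,l,m)$ and that the size of~$R$ exceeds
$$N=(k+l)(5k+5l+m+8).$$
Then, for any two rectangles, there is a removable vertex~$v$ such that~$r(v)$ misses the lines of both.
\end{lemm}

\begin{proof}
Cut the torus into a square along a vacant meridian and a vacant longitude. This cuts~$\Gamma(R)$ into~$k+l$ arcs, along each of which~$\theta$ and~$\varphi$ do not decrease.

Call a positive vertex~$v$ \emph{bad} if~$r(v)$ meets one of the two cuts or a line of one of the two given rectangles, or if there is a crossing on the bottom side of~$r(v)$. Call it \emph{good} otherwise. A meridian meets~$r(v)$ if and only if it meets the horizontal edge at~$v$, and similarly for longitudes. So the number of bad vertices is at most
$$k+l+4(k+1)+4(l+1)+m=5k+5l+m+8.$$
We assume that no good vertex is removable, and show that the size of~$R$ is at most~$N$.

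Let~$v$ be good. Then~$r(v)$ lies inside the square. Since nothing crosses its bottom side,
\begin{equation}\label{start-eq}
\text{a vertical edge that meets~$r(v)$ between its vertical sides starts in~$r(v)$.}
\end{equation}
We claim that~$r(v)$ contains a positive vertex other than~$v$. By assumption, it contains a vertex~$w$ that is not an end of an edge at~$v$. If~$w$ is negative, then it is interior to~$r(v)$, because each line of~$r(v)$ has its negative vertex at the bottom left or the top right corner. By~\eqref{start-eq}, the vertical edge ending at~$w$ then starts in~$r(v)$, which proves the claim.

Let~$f(v)$ be the rightmost positive vertex in~$r(v)\setminus\{v\}$. It lies strictly above~$v$ and strictly to the left of~$v$. If we go to the right from~$f(v)$, the first vertical edge we meet is the one starting at~$v$. Indeed, by~\eqref{start-eq}, an earlier one would start at a positive vertex of~$r(v)\setminus\{v\}$ to the right of~$f(v)$. Thus~$f(v)$ determines~$v$, so~$f$ is an injective map from good vertices to positive vertices.

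Now take any positive vertex~$v$ and apply~$f$ for as long as it is defined. The points~$v,f(v),f^2(v),\ldots$ move strictly up and to the left, so no two of them lie on the same one of the~$k+l$ arcs. Hence~$f^j(v)$ is bad for some~$j$ with~$0\leqslant j<k+l$. By injectivity, $v$ is determined by~$j$ and the bad vertex~$f^j(v)$. So there are at most~$N$ positive vertices.
\end{proof}

\begin{lemm}\label{commute-lem}
Let~$R\mapsto R'$ be an allowed move with rectangle~$r$, and let~$v$ be a removable vertex of~$R$ such that~$r(v)$ misses the lines of~$r$. Then~$v$ is removable in~$R'$, and~$R_v\mapsto R'_v$ is an allowed move.
\end{lemm}

\begin{proof}
The rectangle~$r(v)$ is connected and misses~$\partial r$. It contains the vertex~$v$, which is not in~$r$. So~$r(v)\cap r=\varnothing$. Therefore, $R$ and~$R'$ coincide in~$r(v)$, and~$v$ is removable in~$R'$. The diagrams~$R_v$ and~$R'_v$ coincide with each other outside~$r$, and in~$r$ they coincide with~$R$ and~$R'$, respectively. So they are related by a move of the same kind as~$R\mapsto R'$.
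\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theo}]
(i) Put~$M=2n^2(n+7)$ and~$\omega(R_1)=(k,l,m)$. Every edge is shorter than~$2\pi$, so~$k,l\leqslant n-1$. Every vertical edge has at most~$k-1$ crossings, so~$m\leqslant n(n-2)$. Hence the number~$N$ of Lemma~\ref{count-lem} satisfies
$$N\leqslant2(n-1)(n^2+8n-2)<M.$$

Choose a $T$-chain from~$R_1$ to~$R_2$ in which the largest size~$s$ of a diagram is as small as possible, and suppose that~$s>M$. By Lemma~\ref{inv-lem}, we can apply Lemma~\ref{count-lem} to every diagram of size~$s$ in this chain. Write~$Q\sim Q'$ if~$Q$ and~$Q'$ are connected by a $T$-chain of diagrams of size less than~$s$.

Let~$P$ be a diagram of size~$s$ in the chain, and let~$P\mapsto Q$ and~$P\mapsto Q'$ be any two allowed destabilizations. Take a removable vertex~$v$ of~$P$ such that~$r(v)$ misses the lines of both their rectangles. By Lemma~\ref{commute-lem}, the sequence
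$$Q,\quad Q_v,\quad P_v,\quad Q'_v,\quad Q'$$
is a $T$-chain, so~$Q\sim Q'$. Thus the results of all allowed destabilizations of~$P$ lie in a single $\sim$-class, which we denote by~$\delta(P)$. For a diagram~$P$ of size less than~$s$, let~$\delta(P)$ be the $\sim$-class of~$P$ itself.

We claim that~$\delta$ is constant along the chain. For a step involving a diagram of size less than~$s$, this holds by definition. Any other step is an exchange move~$P\mapsto P'$ between diagrams of size~$s$. Take a removable vertex~$v$ of~$P$ such that~$r(v)$ misses the lines of the rectangle of this move. Lemma~\ref{commute-lem} gives~$P_v\sim P'_v$, that is, $\delta(P)=\delta(P')$.

Since~$R_1$ and~$R_2$ have size less than~$s$, we obtain~$R_1\sim R_2$. This contradicts the choice of the chain.

(ii) Consider the finite graph whose nodes are the combinatorial types of diagrams of size at most~$M$, two nodes being joined if they have representatives related by an allowed move. Two such representatives together occupy at most~$M+1$ meridians and~$M+1$ longitudes. So the graph can be constructed by inspecting all pairs of diagrams with vertices in a fixed $(M+1)\times(M+1)$ grid. Diagrams of the same combinatorial type are related by exchange moves. Together with~(i), this shows that~$[R_1]_T=[R_2]_T$ if and only if the types of~$R_1$ and~$R_2$ lie in the same component of the graph.
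\end{proof}

\begin{rema}\label{numbering-rem}
The proof applies equally when the components of the diagrams are numbered and the moves are required to preserve the numbering. Indeed, in Lemma~\ref{commute-lem} every component of~$R$ has a vertex that neither move touches, so the two routes from~$R$ to~$R'_v$ induce the same numbering.
\end{rema}

We now recall how the theorem applies to transverse links. This deduction is the one given in~\cite[Corollary~4.1]{trleg}. Let~$\xi_+$ be the standard contact structure on~$\mathbb S^3$, and~$\xi_-$ its mirror image. A diagram~$R$ defines a $\xi_+$-Legendrian link type~$\mathscr L_+(R)$, a $\xi_-$-Legendrian link type~$\mathscr L_-(R)$, and the type~$\mathscr T(R)$ of the positive transverse push-off of~$\mathscr L_+(R)$. All Legendrian and positively transverse types arise in this way. The following facts are known.
\begin{itemize}
\item[(A)] Two diagrams have the same~$\mathscr L_+$ (respectively, $\mathscr L_-$) if and only if they are related by exchange moves and (de)stabilizations of type~I (respectively, type~II)~\cite{OST}. They have the same~$\mathscr T$ if and only if type~$\IIr$ stabilizations can take them to diagrams with the same~$\mathscr L_+$~\cite{EFM,OST}.
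\item[(B)] If~$R_1$ and~$R_2$ represent the same topological type, then there is a diagram~$R_3$ with~$\mathscr L_-(R_3)=\mathscr L_-(R_1)$ and~$\mathscr L_+(R_3)=\mathscr L_+(R_2)$~\cite[Theorem~7]{bypasses}.
\item[(C)] If two diagrams have the same~$\mathscr L_+$ and the same~$\mathscr L_-$, and the orientation-preserving symmetry group of their link is trivial, then they are related by exchange moves. This is~\cite[Theorem~4.2]{dyn-shast}, which is stated for knots; for links, see~\cite[Section~4]{algorithm}.
\end{itemize}
The group in~(C) consists of the isotopy classes of self-diffeomorphisms of the pair formed by~$\mathbb S^3$ and the link that preserve both orientations, as well as the numbering of components if one is given.

\begin{coro}
Within a topological link type whose orientation-preserving symmetry group is trivial, transverse isotopy is algorithmically decidable.
\end{coro}

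\begin{proof}
Let the two links be given as~$\mathscr T(R_1)$ and~$\mathscr T(R_2)$. A diagram~$R_3$ as in~(B) exists, so by~(A) we can find one by enumerating sequences of moves starting from~$R_1$ and from~$R_2$. We have~$\mathscr T(R_3)=\mathscr T(R_2)$.

If~$[R_1]_{\IIr}=[R_3]_{\IIr}$, then~$\mathscr T(R_1)=\mathscr T(R_3)$ by~(A). Conversely, if~$\mathscr T(R_1)=\mathscr T(R_3)$, then type~$\IIr$ stabilizations take~$R_1$ and~$R_3$ to diagrams with the same~$\mathscr L_+$. These diagrams still have the same~$\mathscr L_-$, so~(C) gives~$[R_1]_{\IIr}=[R_3]_{\IIr}$. The latter condition can be checked by Theorem~\ref{main-theo}.
\end{proof}

\section{Concluding remarks}

Since the bound in Theorem~\ref{main-theo} is polynomial, a chain from~$R_1$ to~$R_2$ can be guessed one move at a time using polynomial memory. By Savitch's theorem~\cite{savitch}, deciding whether~$[R_1]_T=[R_2]_T$ is therefore in PSPACE. We claim no such estimate for transverse isotopy, as we have not bounded the search for~$R_3$.

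In view of Remark~\ref{numbering-rem}, the search described above can also serve as the test for~$[R_1]_{\IIr}=[R_2]_{\IIr}$ in the general algorithm of~\cite[Section~7]{algorithm}. For computations by hand, the description of the classes~$[R]_T$ through transverse-Legendrian links in~\cite[Section~5]{trleg} remains the more convenient tool.

\end{document}
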